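# Standardized Sign-Flipping Control of the False Discovery Rate under Arbitrary Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

For $M$ arbitrarily dependent tests, the Benjamini–Hochberg procedure is guaranteed to control the false discovery rate at $\alpha$ only when run at a level of order $\alpha/\log M$. We show that sign flipping removes the factor $\log M$. The level of a step-up procedure is calibrated on synchronized flips of standardized scores, which gives finite-sample control whenever the null scores are jointly sign-symmetric. Under an observable kurtosis condition that does not involve the dependence, the calibrated level asymptotically reaches every $\gamma\le1/e$ with $e\gamma\log(1/\gamma)<\alpha$. No valid procedure can guarantee a level with $\gamma\log(1/\gamma)>\alpha$. Under weak dependence and many discoveries, the loss vanishes.

## 1 Introduction

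The procedure of Benjamini and Hochberg (1995), BH for short, controls the false discovery rate (FDR) under independence and some forms of positive dependence. When the dependence among $M$ tests is unknown, its level must be divided by $H_M=\sum_{k\le M}1/k$ (Benjamini and Yekutieli, 2001). This divisor cannot be reduced if only marginal validity of the $p$-values is assumed (Guo and Rao, 2008).

For the familywise error rate, resampling resolves the corresponding difficulty. Transforming all outcomes together reproduces their dependence and gives finite-sample control (Westfall and Young, 1993). An analogue for the FDR has been sought since Yekutieli and Benjamini (1999). The question we address is whether resampling can control the FDR in finite samples and provably avoid the factor $H_M$, with no restriction on the dependence.

We answer it with the construction of Andreella and Finos (2026), who standardize each outcome's score, flip the signs of all outcomes within a cluster together, and compare the exchangeable replicates with Gaussian vectors. They study familywise inference for a fixed number of outcomes. Here the replicates calibrate a step-up procedure. Exchangeability gives validity. Standardization turns the replicates into Rademacher sums of unit variance, whatever the law of the data, and this gives the power guarantee.

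The paper has three main results. (1) The procedure controls the FDR for every sample size, every $M$ and every number of flips. (2) Under a kurtosis condition, its level is asymptotically at least of order $\alpha/\log(1/\alpha)$, for all dependence structures and independently of $M$. A lower bound matches this up to the constant $e$. (3) Under weak dependence, it recovers BH at any level below $\alpha$ when there are many discoveries.

## 2 Related work

Early resampling methods for the FDR assume independence between true and false hypotheses (Yekutieli and Benjamini, 1999) or are justified asymptotically (Romano et al., 2008). More recently, Ignatiadis and Roquain (2026) combine group invariance with empirical Bayes statistics. Closure improves the Benjamini–Yekutieli procedure using marginal $p$-values alone (Xu et al., 2025).

Permutations also give simultaneous bounds on the false discovery proportion (Meinshausen, 2006; Hemerik et al., 2019; Blanchard et al., 2020). If the proportion exceeds $a$ with probability at most $b$, the FDR is at most $a+b$ (van der Laan et al., 2004). This route is valid in finite samples. With linear bounds and independent tests, however, it amounts for many discoveries to BH at a level near $ab\le\alpha^2/4$. Other bounds do better under weak dependence, but we know of no guarantee for them that is free of both $M$ and the dependence.

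For Gaussian statistics with known correlation, Fithian and Lei (2022) obtain control by conditional calibration. Uncorrected BH can fail for correlated two-sided Gaussian tests (Dobriban, 2026), by a factor that is unbounded as the level decreases (Lei, 2026). Validity of the Simes test in that model is open in general (Zhang, 2026). Our Lemma 2 is a Gaussian Simes inequality with constant $e$. We claim no priority for this exactly Gaussian step; our main results concern arbitrary data.

Several ingredients are borrowed. The loss in Definition 2, the function $\gamma\log(1/\gamma)$ and the least favorable construction come from the FDR-linking argument of Su (2018). The calibration follows Hemerik and Goeman (2018) and conformal risk control (Angelopoulos et al., 2024). Lemma 2 combines a maximal argument in the style of Newman and Wright (1982) with the hinge majorant of Bentkus (2004). The Gaussian comparison uses soft maxima (Chernozhukov et al., 2013) and a randomized Lindeberg replacement in the spirit of Deng and Zhang (2020).

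## 3 Framework and assumptions

Let $\zeta_{jl}$ be the score contribution of cluster $j=1,\dots,N$ to outcome $l=1,\dots,M$. We assume that no column of $\zeta=(\zeta_{jl})$ is zero. Let $\mathcal H_0$ be the unknown set of true null hypotheses. The false discovery proportion (FDP) is the fraction of rejections lying in $\mathcal H_0$, with $0/0=0$, and the FDR is its expectation.

**Assumption 1.** For every $s\in\{-1,1\}^N$, the arrays $(s_j\zeta_{jl})_{j\le N,\,l\in\mathcal H_0}$ and $(\zeta_{jl})_{j\le N,\,l\in\mathcal H_0}$ have the same distribution.

No moments are required. The null columns may depend on each other, and the remaining columns may depend on them in any way.

For example, let $y_{jl}=x_j\beta_l+Z_j\xi_{jl}+\varepsilon_{jl}$, where the clusters are independent and each cluster's error matrix is centrally symmetric. Take $\zeta_{jl}=a_j^\top y_{jl}$, with $a_j$ a fixed vector orthogonal to the columns of $Z_j$. Then Assumption 1 holds for $\mathcal H_0=\{l:\beta_l=0\}$. One-sample and paired designs are special cases.

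Write $\bar\Phi$ for the standard normal upper tail and $q(c)=2\bar\Phi(c)$ for $c\ge0$.

**Definition 1.** Let $u_l$ be the $l$th column of $\zeta$ divided by its Euclidean norm. For $s\in\{-1,1\}^N$, put
$$
S_l(s)=\langle u_l,s\rangle,\qquad p_l(s)=q(|S_l(s)|),\qquad V(t;s)=\#\{l:p_l(s)<t\}.
$$

Thus $S_l(s)$ is the standardized score of the flipped data, and $s=\mathbf 1$ gives the observed score. Given critical values $t_1\le\dots\le t_M$, the *step-up procedure* finds the largest $k$ with $V(t_k;\mathbf 1)\ge k$ and rejects all $l$ with $p_l(\mathbf 1)<t_k$. It rejects nothing if there is no such $k$. We write BH$(\gamma)$ for the choice $t_k=\gamma k/M$.

## 4 Sign-flipping step-up procedure

Fix $\alpha\in(0,1)$ and two constants $k_0\in\{1,\dots,M\}$ and $\theta\in(0,1]$. Set
$$
t_k(\gamma)=\begin{cases}\theta\gamma k/M,&k<k_0,\\ \gamma k/M,&k\ge k_0.\end{cases}
$$
The default $\theta=1$ gives the BH critical values. Smaller $\theta$ favors large rejection sets and is used in Section 5.3.

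Let $s^{(1)}=\mathbf 1$, and draw $s^{(2)},\dots,s^{(B)}$ uniformly from $\{-1,1\}^N$, independently of each other and of the data.

**Definition 2.** The loss and the calibrated level are
$$
D(\gamma;s)=\max_{1\le k\le M}\min\Big\{1,\frac{V(t_k(\gamma);s)}{k}\Big\},\qquad
\widehat\gamma=\max\Big\{\gamma\in[0,1]:\frac1B\sum_{b=1}^BD(\gamma;s^{(b)})\le\alpha\Big\}.
$$
The *sign-flipping step-up procedure* uses the critical values $t_k(\widehat\gamma)$.

The maximum exists because $D$ is nondecreasing and left-continuous in $\gamma$ and vanishes at zero. Evaluating $D$ requires only the sorted $p$-values of each replicate.

**Theorem 1.** *Under Assumption 1, the sign-flipping step-up procedure has FDR at most $\alpha$, for all $N$, $M$, $B$, $k_0$ and $\theta$.*

Its power is governed by the mean loss $\bar D(\gamma)=2^{-N}\sum_sD(\gamma;s)$, which is a function of the data.

**Lemma 1.** *If $\bar D(\gamma)\le\alpha-\epsilon$ with $\epsilon>1/B$, then*
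$$
\Pr(\widehat\gamma<\gamma\mid\zeta)\le\exp\{-2(B-1)(\epsilon-1/B)^2\}.
$$

Hence the number of flips need not grow with $M$. All proofs are in the supplementary materials.

### 4.1 Connection with the Benjamini–Yekutieli correction

**Proposition 2.** *For every array $\zeta$ and every $\gamma\in(0,1]$, $\bar D(\gamma)\le3.2\,\gamma H_M$.*

Up to a constant and Monte Carlo error, the calibrated level is therefore never below the classical one. The next section removes $H_M$ from this bound.

## 5 Calibrated levels and convergence rates

For $\gamma\in(0,1]$, define
$$
L=3+\log\frac{M}{\theta\gamma},\qquad \Delta=\max_l\sum_{j=1}^Nu_{jl}^4,\qquad \delta=\Delta L^2(\log L)^4 .
$$
Here $N\Delta$ is the largest uncentered empirical kurtosis of a column. If it is bounded and $\theta\gamma$ is fixed, then $\delta\to0$ as soon as $N$ grows faster than $(\log M)^2(\log\log M)^4$. The quantity $\delta$ is observable and involves only one column at a time. Throughout, $C$ denotes an absolute constant that may change between occurrences.

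### 5.1 Gaussian reference

Given the data, the scores under a uniform flip have mean zero and unit variances. We first treat Gaussian vectors with these properties.

**Lemma 2.** *Let $Z\in\mathbb R^M$ be centered Gaussian with unit variances and an arbitrary, possibly singular, correlation matrix. Let*
$$
W=\sup_{c\ge0}\frac{\#\{l:|Z_l|\ge c\}}{Mq(c)}.
$$
*Then $\Pr(W>\lambda)\le e/\lambda$ for every $\lambda>0$. Consequently, $\operatorname E\min(1,\gamma W)\le e\gamma\log(1/\gamma)$ for $\gamma\le1/e$.*

A union bound over thresholds would reintroduce $\log M$. The proof instead replaces the counts by convex majorants, to which Anderson's inequality applies.

### 5.2 Effect of standardization under arbitrary dependence

**Theorem 3.** *For every array $\zeta$ and every $\gamma\in(0,1/e]$,*
$$
\bar D(\gamma)\le e\gamma\log(1/\gamma)+C\delta^{1/17}.
$$

The theorem is deterministic. It makes no assumption on the correlations, on the signals or on how the array was generated.

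**Corollary 4.** *Fix $\gamma\in(0,1/e]$ with $e\gamma\log(1/\gamma)<\alpha$, and take $\theta=1$. Along any sequence of problems with $\delta\to0$ in probability and $B\to\infty$, the procedure rejects every hypothesis rejected by BH$(\gamma)$, with probability tending to one.*

The level $\gamma$ stays fixed as $M$ grows, whereas $\alpha/H_M$ tends to zero. Validity does not depend on $\delta$ being small, since Theorem 1 always applies.

### 5.3 Weak dependence

Let $r_{ll'}=\langle u_l,u_{l'}\rangle$ and, summing over all ordered pairs including $l=l'$, define
$$
\omega=\frac{L^3}{M^2}\sum_{l,l'}r_{ll'}^2\,\mathbf 1\{|r_{ll'}|\le1/L\}+\frac{\#\{(l,l'):|r_{ll'}|>1/L\}}{Mk_0}.
$$
For instance, $\omega\to0$ if each outcome has $o(k_0)$ correlations above $1/L$ in absolute value, the others have mean square $O(1/N)$, and $L^3/N\to0$.

**Theorem 5.** *For every array $\zeta$ and every $\gamma\in(0,1]$ with $\theta\gamma\le1/e$,*
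$$
\bar D(\gamma)\le\gamma+e\theta\gamma\log\frac1{\theta\gamma}+C\big(\delta^{1/17}+\omega^{1/3}\big).
$$

Given $\gamma<\alpha$, choose $\theta$ so that the first two terms sum to less than $\alpha$. If $\delta,\omega\to0$ and $B\to\infty$, Lemma 1 gives $\Pr(\widehat\gamma\ge\gamma)\to1$. On that event, the procedure always contains BH$(\theta\gamma)$. It also contains BH$(\gamma)$ whenever the latter makes at least $k_0$ rejections.

### 5.4 Optimality

**Theorem 6.** *Fix $\gamma\in(0,1/e]$. Suppose that a possibly randomized procedure has FDR at most $\alpha$ under Assumption 1, for all $N$ and $M$. Suppose also that, for each $M$, it rejects every hypothesis rejected by BH$(\gamma)$ with probability tending to one as $N\to\infty$, uniformly over arrays with entries $\pm1$. Then*
$$
\gamma\log(1/\gamma)\le\alpha .
$$

Arrays with entries $\pm1$ have $\Delta=1/N$, so Corollary 4 covers them. The best level that can be guaranteed for regular arrays is therefore of order $\alpha/\log(1/\alpha)$ as $\alpha\to0$. At $\alpha=0.05$, it lies between $0.003$ and $0.012$.

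## 6 Discussion

Under joint sign symmetry, synchronized flips of standardized scores control the FDR in finite samples with no restriction on the dependence. For arrays with small $\delta$, the price of this generality is a factor of order $\log(1/\alpha)$ instead of $\log M$, and that order cannot be improved.

The results are theoretical, and we report no simulations. The exponent $1/17$ and the constants $C$ were not optimized; the procedure does not use them. The factor $e$ between Corollary 4 and Theorem 6 remains. The construction behind Theorem 6 lets the non-null columns depend on all clusters at once, so a smaller price may be possible when whole clusters are independent. Nuisance parameters estimated across clusters generally break Assumption 1 and are not covered.

# Supplementary materials

## S1 Proofs of the results

For $\kappa\in\{1,\dots,M\}$, write
$$
D_\kappa(\gamma;s)=\max_{\kappa\le k\le M}\min\{1,V(\gamma k/M;s)/k\}.
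$$
By the definition of $t_k(\gamma)$,
$$
D(\gamma;s)\le D_1(\gamma;s),\qquad D(\gamma;s)\le D_1(\theta\gamma;s)+D_{k_0}(\gamma;s).\tag{S1}
$$

### S1.1 Proof of Theorem 1

Define $V^0$, $D^0$ and $\gamma^0$ as $V$, $D$ and $\widehat\gamma$, but counting only $l\in\mathcal H_0$ and keeping the same critical values. Since $D^0\le D$, we have $\widehat\gamma\le\gamma^0$. If the procedure stops at index $k\ge1$, it makes at least $k$ rejections, of which $V^0(t_k(\widehat\gamma);\mathbf 1)$ are false. Therefore
$$
\mathrm{FDP}\le D^0(\widehat\gamma;\mathbf 1)\le D^0(\gamma^0;\mathbf 1).
$$

Let $\zeta^0$ be the array of null columns, and let $s\circ\zeta^0$ denote its flip by $s$. Let $s^*$ be an independent uniform sign vector. By Assumption 1, $(s^{(b)}\circ\zeta^0)_{b\le B}$ has the same law as $(s^{(b)}s^*\circ\zeta^0)_{b\le B}$, with products taken coordinatewise. The vectors $s^{(b)}s^*$ are i.i.d. uniform and independent of $\zeta^0$, so the $B$ flipped arrays are exchangeable.

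The function $D^0(\cdot\,;s^{(b)})$ depends only on the $b$th array, and $\gamma^0$ is symmetric in the arrays. Hence
$$
\operatorname ED^0(\gamma^0;\mathbf 1)=\operatorname E\frac1B\sum_{b=1}^BD^0(\gamma^0;s^{(b)})\le\alpha .\qquad\square
$$

### S1.2 Proof of Lemma 1

If $\widehat\gamma<\gamma$, then $B^{-1}\sum_bD(\gamma;s^{(b)})>\alpha$. As $D\le1$, the average of the terms with $b\ge2$ then exceeds $\alpha-1/B$. Given $\zeta$, these terms are i.i.d. in $[0,1]$ with mean $\bar D(\gamma)$. Hoeffding's inequality gives the result. $\square$

### S1.3 Proof of Proposition 2

For a unit vector $u$, uniform signs $s$ and $c\ge0$, Bentkus and Dzindzalieva (2015) prove that $\Pr(\langle u,s\rangle\ge c)\le\bar\Phi(c)/\{4\bar\Phi(\sqrt2)\}$. Hence $\Pr\{p_l(s)<t\}\le3.2\,t$.

Let $k_l$ be the smallest positive integer $k$ with $p_l(s)<\gamma k/M$. Then $D_1(\gamma;s)\le\sum_l\mathbf 1\{k_l\le M\}/k_l$, and
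$$
\frac{\mathbf 1\{k_l\le M\}}{k_l}=\sum_{k=1}^{M-1}\frac{\mathbf 1\{k_l\le k\}}{k(k+1)}+\frac{\mathbf 1\{k_l\le M\}}{M}.
$$
The right-hand side has mean at most $3.2\,\gamma H_M/M$. Sum over $l$ and apply (S1). $\square$

### S1.4 Proof of Lemma 2

Set $q(c)=1$ for $c<0$. For $a\in\mathbb R$, let
$$
g_a(z)=(|z|-a)_+,\qquad H(a)=\operatorname Eg_a(Z_1)=\int_a^\infty q(c)\,dc,\qquad T_a=\frac{\sum_lg_a(Z_l)}{MH(a)}.
$$
Each $T_a$ is an even convex function of $Z$ with mean one.

*Step 1.* We claim that, for $a<a'$ and every closed symmetric convex set $A$,
$$
\operatorname E[T_{a'};Z\in A]\le\operatorname E[T_a;Z\in A].\tag{S2}
$$
Fix $l$ and write $Z=U+Z_l\rho$, where $\rho$ is the $l$th column of the correlation matrix and $U$ is centered Gaussian and independent of $Z_l$. By the inequality of Anderson (1955), $\Pr(U+z\rho\in A)$ is even in $z$ and nonincreasing in $|z|$.

The ratio $g_{a'}/g_a$ is nondecreasing in $|z|$ where $g_a>0$. Thus $|Z_l|$ is stochastically larger under the weight $g_{a'}(Z_l)/H(a')$ than under the weight $g_a(Z_l)/H(a)$. The weighted probability of $A$ is therefore no larger for $a'$ than for $a$. Averaging over $l$ proves (S2).

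*Step 2.* Take $a_1<\dots<a_n$. Let $A_0$ be the whole sample space and $A_i=\{\max_{h\le i}T_{a_h}\le\lambda\}$. Each $A_i$ corresponds to a closed symmetric convex set. Since $T_{a_i}>\lambda$ on $A_{i-1}\setminus A_i$,
$$
\lambda\Pr(A_n^c)\le\sum_{i=1}^n\big(\operatorname E[T_{a_i};A_{i-1}]-\operatorname E[T_{a_i};A_i]\big).
$$
For $i\ge2$, (S2) bounds the first expectation by $\operatorname E[T_{a_{i-1}};A_{i-1}]$. The sum then telescopes and is at most $\operatorname ET_{a_1}=1$. Since $T_a$ is continuous in $a$, refining the grid gives $\Pr(\sup_aT_a>\lambda)\le1/\lambda$.

*Step 3.* Fix $c\ge0$, and let $r>0$ be the normal hazard rate at $c$. The function $q$ is log-concave on $\mathbb R$, so $q(y)\le q(c)e^{-r(y-c)}$ for all $y$. With $a=c-1/r$, this gives $H(a)\le e\,q(c)/r$. Also $g_a(z)\ge1/r$ when $|z|\ge c$. Hence
$$
M^{-1}\#\{l:|Z_l|\ge c\}\le rH(a)T_a\le e\,q(c)T_a .
$$
Thus $W\le e\sup_aT_a$, which proves the tail bound. Finally, for $\gamma\le1/e$,
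$$
\operatorname E\min(1,\gamma W)\le\int_0^1\min(1,e\gamma/x)\,dx=e\gamma\log(1/\gamma).\qquad\square
$$

### S1.5 Gaussian approximation of the loss

In this subsection the array is fixed, $\gamma\in(0,1]$ and $\eta\in(0,1/2]$. We allow any $L\ge3+\log(M/\gamma)$ and put $\delta=\Delta L^2(\log L)^4$.

Let $\tau_i=\gamma(1+\eta)^{-i}$ for $i=0,\dots,n$, where $n$ is the largest integer with $\tau_n\ge\gamma\kappa/M$. Then
$$
\tau_i\ge e^{-L},\qquad n+1\le\frac{3L}\eta,\qquad\sum_i\frac1{\tau_i}\le\frac{2M}{\eta\gamma\kappa}.\tag{S3}
$$
Define $c_i\ge0$ by $q(c_i)=\tau_i$. Since $q(c)\le e^{-c^2/2}$, we have $c_i\le\sqrt{2L}$. With $\sigma(y)=1/(1+e^{-y})$ and $\beta=3\sqrt L/\eta^2$, put
$$
\chi_i(z)=(1+\eta)\,\sigma\{\beta(z-c_i)+\log(1/\eta)\},\qquad h_i(z)=\chi_i(z)+\chi_i(-z),
$$
$$
Y_i(x)=\frac1{M\tau_i}\sum_{l=1}^Mh_i(\langle u_l,x\rangle),\qquad x\in\mathbb R^N .
$$
Note that $\mathbf 1\{|z|\ge c_i\}\le h_i(z)\le3$.

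**Lemma S1.** *Let $s$ be uniform on $\{-1,1\}^N$, $G\sim\mathcal N(0,I_N)$ and $\xi\sim\mathcal N(0,1)$. Then*
$$
\operatorname Eh_i(\xi)\le(1+C\eta)\tau_i,\tag{S4}
$$
$$
\operatorname ED_\kappa(\gamma;s)\le\operatorname E\min\{1,\gamma\max_iY_i(G)\}+C\eta+C\eta^{-16}\delta.\tag{S5}
$$

*Proof of (S4).* Let $\Lambda$ have distribution function $\sigma$, and let $r$ be the normal hazard rate at $c_i$. Since $r\le c_i+1\le3\sqrt L$, we have $\vartheta:=r/\beta\le\eta^2$. Log-concavity of $\bar\Phi$ gives
$$
\operatorname Eh_i(\xi)=2(1+\eta)\operatorname E\bar\Phi\Big(c_i+\frac{\Lambda-\log(1/\eta)}\beta\Big)\le(1+\eta)\,\tau_i\,\eta^{-\vartheta}\operatorname Ee^{-\vartheta\Lambda}.
$$
Here $\eta^{-\vartheta}\le e^\eta$ and $\operatorname Ee^{-\vartheta\Lambda}=\pi\vartheta/\sin(\pi\vartheta)\le1+C\eta$, which proves (S4).

*Proof of (S5). Step 1: smoothing.* For $k\ge\kappa$ and $t=\gamma k/M$, there is an $i$ with $t\le\tau_i\le(1+\eta)t$. Then
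$$
V(t;s)/k\le M\tau_iY_i(s)/k\le(1+\eta)\gamma Y_i(s).
$$
Put $\nu=\eta^{-1}\log(3L/\eta)\ge1$ and
$$
f=\nu^{-1}\log\sum_iY_i^\nu,\qquad\psi(y)=\sigma(\nu y)^{1/\nu},\qquad\Omega=\psi(f+\log\gamma)\in(0,1).
$$
Both $(n+1)^{1/\nu}$ and $2^{1/\nu}$ are at most $e^\eta$. Therefore $\Omega$ is within a factor $e^{\eta}$ of $\min\{1,\gamma\max_iY_i\}$, and it suffices to prove
$$
|\operatorname E\Omega(s)-\operatorname E\Omega(G)|\le C\eta^{-16}\delta.\tag{S6}
$$
Since $\nu\le C\eta^{-2}\log L$, we have $(4\nu\beta)^4\Delta\le C\eta^{-16}\delta$. If the left-hand side exceeds one, (S6) is trivial. We may thus assume
$$
4\nu\beta\Delta^{1/4}\le1.\tag{S7}
$$

*Step 2: derivatives.* Consider $F=m^{-1}\log\sum_ae^{mF_a}$, where $m\ge1$ and the $F_a$ are functions of one variable. Let $w_a$ be probability weights proportional to $e^{mF_a}$. If $|F_a^{(r)}|\le b_a^r$ at a point for $r=1,\dots,4$, then at that point
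$$
|F^{(r)}|\le Cm^{r-1}\Big(\sum_aw_ab_a^4\Big)^{r/4},\qquad r=1,\dots,4.\tag{S8}
$$
Indeed, $F'=\sum_aw_aF_a'$ and $w_a'=mw_a(F_a'-F')$. By induction, $F^{(r)}$ is a sum of boundedly many terms. Each is a power of $m$, of exponent at most $r-1$, times a product of $w$-averages of products of derivatives, with total order $r$. An average of order $r'$ is bounded by $\sum_aw_ab_a^{r'}\le(\sum_aw_ab_a^4)^{r'/4}$, which gives (S8).

The first four derivatives of $\log\sigma$ are bounded by one. Hence the $r$th derivative of $\log\chi_i(\pm\langle u_l,x\rangle)$ in $x_j$ is at most $(\beta|u_{jl}|)^r$ in absolute value. Apply (S8) to $\log Y_i$ with $m=1$, and then to $f$ with $m=\nu$. This gives
$$
|\partial_j^rf|\le C\nu^{r-1}\Big(\beta^4\sum_l\pi_lu_{jl}^4\Big)^{r/4},\qquad
\pi_l(x)=\sum_i\frac{Y_i(x)^\nu}{\sum_{i'}Y_{i'}(x)^\nu}\cdot\frac{h_i(\langle u_l,x\rangle)}{M\tau_iY_i(x)} ,
$$
where $\sum_l\pi_l=1$. The $r$th derivative of $\log\psi$ is bounded by $\nu^{r-1}$ and $\psi\le1$, so $|\psi^{(r)}|\le C\nu^{r-1}$. The chain rule yields
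$$
|\partial_j^4\Omega(x)|\le C\nu^3\beta^4\sum_l\pi_l(x)u_{jl}^4.\tag{S9}
$$

The weights $\pi_l$ are stable. Changing one coordinate of $x$ by $y$ changes each $\log h_i(\langle u_l,x\rangle)$ and each $\log Y_i$ by at most $\beta\Delta^{1/4}|y|$. By (S7),
$$
\text{each }\log\pi_l\text{ changes by at most }4\nu\beta\Delta^{1/4}|y|\le|y|.\tag{S10}
$$

*Step 3: interpolation.* For $v\in[0,1]$, let $X$ have independent coordinates, each Rademacher with probability $v$ and standard normal otherwise. Let $X^{j\to y}$ be $X$ with its $j$th coordinate replaced by $y$. With an independent Rademacher variable $\varepsilon$ and an independent standard normal $\xi$,
$$
\frac d{dv}\operatorname E\Omega(X)=\sum_{j=1}^N\operatorname E\{\Omega(X^{j\to\varepsilon})-\Omega(X^{j\to\xi})\}.
$$
Expand both terms to third order about $X^{j\to0}$. The first three moments of $\varepsilon$ and $\xi$ agree, so only the remainders survive. By (S9), (S10) and the finiteness of $\operatorname E\xi^4e^{|\xi|}$, the $j$th summand is at most
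$$
C\nu^3\beta^4\sum_lu_{jl}^4\operatorname E\pi_l(X^{j\to0})
$$
in absolute value. By (S10), independence and Jensen's inequality,
$$
\operatorname E\pi_l(X)\ge\operatorname Ee^{-|X_j|}\,\operatorname E\pi_l(X^{j\to0})\ge e^{-1}\operatorname E\pi_l(X^{j\to0}).
$$
Summing over $j$ gives
$$
\Big|\frac d{dv}\operatorname E\Omega(X)\Big|\le C\nu^3\beta^4\sum_l\operatorname E\pi_l(X)\sum_ju_{jl}^4\le C\nu^3\beta^4\Delta\le C\eta^{-16}\delta .
$$
Integrating over $v$ proves (S6). $\square$

### S1.6 Proof of Theorem 3 and Corollary 4

Apply Lemma S1 with $\kappa=1$. The vector $Z_l=\langle u_l,G\rangle$ has unit variances; let $W$ be as in Lemma 2.

Since $\gamma\le1/e$, we have $c_i>1/2>\beta^{-1}\log(1/\eta)$. The derivative $\chi_i'$ is thus symmetric and unimodal about a positive point, so $h_i$ is nondecreasing in $|z|$. Write
$$
h_i(z)=h_i(0)+\int_0^\infty\mathbf 1\{|z|\ge c\}\,h_i'(c)\,dc .
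$$
Using $W\ge1$ and (S4), we obtain
$$
Y_i(G)\le W\operatorname Eh_i(\xi)/\tau_i\le(1+C\eta)W .
$$
Now (S5) and Lemma 2 give
$$
\operatorname ED_1(\gamma;s)\le e\gamma\log(1/\gamma)+C\eta+C\eta^{-16}\delta .
$$
Take $\eta=\delta^{1/17}$ if this is at most $1/2$; otherwise the next bound is trivial. Thus, for any $L\ge3+\log(M/\gamma)$,
$$
\operatorname ED_1(\gamma;s)\le e\gamma\log(1/\gamma)+C\delta^{1/17}.\tag{S11}
$$
Theorem 3 follows from (S1).

Under the conditions of Corollary 4, there is an $\epsilon>0$ such that $\bar D(\gamma)\le\alpha-\epsilon$ with probability tending to one. Lemma 1 gives $\Pr(\widehat\gamma\ge\gamma)\to1$. The corollary follows because a step-up rejection set grows with its critical values. $\square$

### S1.7 Proof of Theorem 5

By (S1) and (S11), applied at $\theta\gamma$, it remains to bound $\operatorname ED_{k_0}(\gamma;s)$. Apply Lemma S1 with $\kappa=k_0$. By (S4),
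$$
\operatorname E\max_iY_i(G)\le1+C\eta+\Big\{\sum_i\operatorname{Var}Y_i(G)\Big\}^{1/2}.\tag{S12}
$$

Let $K_i(r)=\operatorname{Cov}\{h_i(\xi),h_i(\xi')\}$ for standard normal $\xi,\xi'$ with correlation $r$. For every $r$,
$$
K_i(r)\le\operatorname Eh_i(\xi)^2\le C\tau_i .
$$
Since $h_i$ is even, its Hermite expansion shows that $K_i$ is a power series in $r^2$ with nonnegative coefficients and no constant term. Therefore $K_i(r)\le r^2L^2K_i(1/L)$ for $|r|\le1/L$.

Gaussian hypercontractivity (Nelson, 1973) states that $\operatorname Eh(\xi)h(\xi')\le\|h\|_{1+r}^2$ for $r\in[0,1]$. Since $h_i\le3$ and $\tau_i\ge e^{-L}$,
$$
K_i(1/L)\le C\tau_i^{2/(1+1/L)}\le C\tau_i^{2-2/L}\le C\tau_i^2 .
$$
Consequently,
$$
\operatorname{Var}Y_i(G)\le\frac{CL^2}{M^2}\sum_{l,l'}r_{ll'}^2\,\mathbf 1\{|r_{ll'}|\le1/L\}+\frac{C\,\#\{(l,l'):|r_{ll'}|>1/L\}}{M^2\tau_i}.
$$
By (S3), $\gamma^2\sum_i\operatorname{Var}Y_i(G)\le C\omega/\eta$. Combining this with (S5) and (S12),
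$$
\operatorname ED_{k_0}(\gamma;s)\le\gamma+C\{\eta+(\omega/\eta)^{1/2}+\eta^{-16}\delta\}.
$$
Take $\eta=\max(\delta^{1/17},\omega^{1/3})$ if this is at most $1/2$. Otherwise the theorem is trivial. $\square$

### S1.8 Proof of Theorem 6

Add the rejections of BH$(\gamma)$ to those of the procedure. On arrays with entries $\pm1$, the enlarged procedure has FDR at most $\alpha+o(1)$ as $N\to\infty$. Fix $K\ge1$ and $M>K+1$, and take $N$ so large that $q(\sqrt N)<\gamma/M$.

*Construction.* Generate $M-K$ null columns with i.i.d. Rademacher entries. Order columns by their $p$-values, breaking ties with independent uniform marks. Let $l^*$ be the first null column, let $P$ be its $p$-value, and put $k=\lfloor MP/\gamma\rfloor+1$.

Next generate $K$ non-null columns. If $k\le K+1$, set $k-1$ of them, chosen at random, equal to $\mathbf 1$. Draw all the other non-null columns independently from the law of a null column conditioned to follow $l^*$ in the order. For large $N$, every non-null column has positive mean.

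Finally, permute the $M$ columns uniformly at random. Assumption 1 holds for each fixed permutation, so the FDR bound also holds for the mixture.

*Lower bound.* Suppose that $k\le K+1$. The column $l^*$ and the $k-1$ columns set to $\mathbf 1$ have $p$-values below $\gamma k/M$. They are therefore rejected by BH$(\gamma)$.

Given these $k$ columns, their positions and the mark of $l^*$, the other $M-k$ columns are i.i.d., whether null or not. Conditionally also on the whole array and on the procedure's randomization, the nulls among them form a uniformly random subset of size $M-K-1$. Each is thus null with probability at least $\varpi=(M-K-1)/M$.

If the procedure rejects $A$ of these columns, its conditional expected FDP is at least
$$
\frac{1+\varpi A}{k+A}\ge\frac\varpi k .
$$
Hence
$$
\alpha+o(1)\ge\varpi\sum_{i=1}^{K+1}\frac{\Pr(k=i)}i .
$$
By the central limit theorem, $\Pr(k>i)\to(1-\gamma i/M)^{M-K}$ as $N\to\infty$, for $0\le i\le K+1$. Letting $N$, then $M$, then $K$ tend to infinity gives
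$$
\alpha\ge\sum_{i\ge1}\frac{e^{-\gamma(i-1)}-e^{-\gamma i}}i=(e^\gamma-1)\log\frac1{1-e^{-\gamma}}\ge\gamma\log\frac1\gamma .\qquad\square
$$
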